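# The critical velocity of a superfluid in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the Landau critical velocity of a Gross–Pitaevskii superfluid in a wide channel, minimizing over all excitations with no assumption on their form. For any convex cross section of area $|\Omega|$ and diameter $d$, with hard or free walls, we prove
$$v_c=\frac{\hbar}{m}\,\frac{|\Gamma|}{|\Omega|}\Big[\ln\frac d\xi+O\Big(\ln\ln\frac d\xi\Big)\Big].$$
Here $\Gamma$ is the shortest curve bisecting the cross section and $\xi$ is the healing length. This turns Feynman's estimate into a two-sided theorem with a sharp, shape-dependent coefficient. The threshold is reached, to this accuracy, by one vortex line lying along $\Gamma$. For narrower channels we obtain an explicit lower bound in terms of the transverse confinement wavenumber $k$. With free walls it reads $v_c\ge(2\hbar k/\pi m)(1-k^2\xi^2/3)$, and it is the best possible bound for every $k\xi<1$. Below $v_c$, weak wall defects exert no mean drag.

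## I. Introduction

He II passes through a capillary without measurable friction [1], but only below a velocity that depends on the capillary. Landau's criterion [2], applied to phonons and rotons, gives a value that is far too large and independent of the width $d$. Feynman [3] applied the criterion to vortices and estimated $v_c\sim(\hbar/md)\ln(d/\xi)$. Zheng-Johansson, Johansson and Johansson [4] argued instead that the quantization of transverse phonons protects the flow, and obtained $v_c\propto1/d$. The subject is reviewed in Ref. [5].

Each of these arguments selects one type of excitation. It therefore cannot show that the flow is safe from the other types. In this work we bound the energy of every excitation from below in terms of its momentum, within Gross–Pitaevskii theory at zero temperature. This fixes $v_c$ in wide channels (Sec. IV) and shows exactly how much protection transverse quantization guarantees (Sec. V).

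## II. Excitations of the confined superfluid

We set $\hbar$, the atomic mass $m$, the bulk sound velocity $c$ and the bulk density equal to one. The unit of length is then $\xi=\hbar/mc$. The channel is $\Omega\times\mathbb R$, with coordinates $(y,z)$. Unless stated otherwise, $\Omega$ is a bounded convex plane domain of diameter $d$. The energy of the order parameter $\psi$ is
$$\tfrac12\int\big[|\nabla\psi|^2+(1-|\psi|^2)^2\big].$$

At a *free wall* $\psi$ is unconstrained, and the fluid at rest is $\psi=\phi\equiv1$. At a *hard wall* $\psi=0$. The fluid at rest is then the positive solution $\phi(y)$ of $\frac12\Delta\phi+(1-\phi^2)\phi=0$, and we assume the channel wide enough for it to exist. In both cases
$$0<\phi\le1,\qquad \phi(y)^2\ge1-\frac{3}{{\rm dist}(y,\partial\Omega)^2},\qquad \ln\phi\ \text{is concave}.\tag{1}$$
The first property is the maximum principle. For the second, take a disc of radius $\rho$ inside $\Omega$. Its lowest Dirichlet mode, with squared amplitude $1-3/\rho^2$, is a subsolution, because the eigenvalue is less than $6/\rho^2$. The third is a known theorem for this equation on convex domains [6].

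Let $N=\int_\Omega\phi^2$ be the number of atoms per unit length, and let $\langle\cdot\rangle=N^{-1}\int_\Omega\phi^2(\cdot)\,dy$. Put $\psi=\phi w$. Integration by parts [7] shows that the energy above the state of rest is $NE$, where
$$E=\tfrac12\int\big\langle|\nabla w|^2+\phi^2(1-|w|^2)^2\big\rangle\,dz.\tag{2}$$

By an *excitation* we mean any smooth $w$ that equals constants $e^{i\theta_\pm}$ for large $\pm z$. Its momentum is $NP$, where
$$P=\langle p\rangle,\qquad p(y)=\int{\rm Im}(\bar w\,\partial_zw)\,dz-(\theta_+-\theta_-).\tag{3}$$
The last term is the counterflow that undoes the phase difference when the channel is closed into a long ring.

Other states of finite energy need no separate treatment. Their momentum is given by (3) on $|z|<Z$, with $\theta_\pm=\arg\langle w\rangle(\pm Z)$ and $Z\to\infty$. Cutting off at large $|z|$, dilating slightly in $y$ and smoothing approximates them in both $E$ and $P$; compare Ref. [8].

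## III. The theoretical basis of frictionless flow

### A. The energy threshold

The phases $\theta_\pm$, and therefore $P$, are defined modulo $2\pi$. A change of $2\pi$ is a completed phase slip, which costs no energy in an infinitely long channel [9]. Landau's ratio would thus vanish for every $d$ if $P$ were not reduced. We take $-\pi<P\le\pi$ and define
$$v_c=\inf_{P\ne0}\frac{E}{|P|}.\tag{4}$$
The infimum includes sound waves of any amplitude, solitons, vortex rings and vortex tangles.

Let the fluid move along the wall with speed $v$, and count $P$ against the flow. In the frame of the wall an excitation changes the energy by $N(E-vP)$. So $v_c$ is the speed above which some excitation carrying at most half a phase slip lowers the energy.

### B. Absence of drag below the threshold

Represent wall defects by a static potential $V$, and put $\gamma^2=N^{-1}\int V^2d^3x$. The energy in the frame of the wall, divided by $N$, is
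$$H=E-vP+\int\langle V(|w|^2-1)\rangle\,dz .$$
By the Schwarz inequality, the last term is at most $\gamma\sqrt{2E}$ in modulus.

Consider any evolution from the uniform flow $w=1$ in which $P$ varies continuously and $H$ does not increase. Let $v<v_c$. As long as $|P|<\pi$, the inequality $H\le0$ and Eq. (4) give $(1-v/v_c)E\le\gamma\sqrt{2E}$. Hence
$$|P(t)|\le\frac{E(t)}{v_c}\le\frac{2\gamma^2v_c}{(v_c-v)^2}.\tag{5}$$
If the right side is less than $\pi$, then $|P|$ never reaches $\pi$, and (5) holds at all times. The mean drag $NP(t)/t$ therefore tends to zero. This conclusion requires a *lower* bound on $v_c$, which no trial excitation can supply.

## IV. Critical velocity in wide channels

In this section we measure lengths in units of $d$. The cross section becomes a fixed domain $\omega=\Omega/d$ of area $A$. Put $\varepsilon=1/d$ and $\ell=\ln d$, with $d$ large. Constants $C$ depend only on $\omega$. Equation (2) becomes
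$$E=\frac{\mathcal E}{\nu d},\qquad \mathcal E=\frac12\int_{\omega\times\mathbb R}\Big[\phi^2|\nabla w|^2+\frac{\phi^4(1-|w|^2)^2}{\varepsilon^2}\Big],\qquad \nu=\int_\omega\phi^2 .$$
By (1), $A-C\varepsilon\le\nu\le A$. We also use the unweighted energy on a line parallel to the axis,
$$e(y)=\frac12\int\Big[|\nabla w|^2+\frac{(1-|w|^2)^2}{\varepsilon^2}\Big]dz .$$

We need one geometric theorem [10; 11, Prop. 2.1]. Among subsets $G$ of a convex plane domain with at most half its area, the ratio $(\text{interior perimeter})^2/|G|$ is minimized by a set of exactly half the area. Its interior boundary $\Gamma$ is one circular arc or one straight segment.

Let $L$ be the length of $\Gamma$ in $\omega$. Every such $G$ then has interior perimeter at least $L\sqrt{2|G|/A}\ge2L|G|/A$. Applying this to the level sets of a function $u$, above and below its median, gives
$$\min_\lambda\int_\omega|u-\lambda|\le\frac{A}{2L}\int_\omega|\nabla u|,\qquad \min_\lambda\|u-\lambda\|_{L^2(\omega)}\le C\int_\omega|\nabla u|.\tag{6}$$
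Both inequalities remain true on a contracted copy of $\omega$.

### A. An excitation that sets the threshold

Let $\zeta(y)$ be the signed distance to $\Gamma$, and let $M=\sqrt{\zeta^2+\varepsilon^2}$. The state
$$w=\frac{z+i\zeta(y)}{\sqrt{z^2+M^2}}$$
contains one vortex line, along $\Gamma$. Since $|\nabla\zeta|=1$ almost everywhere,
$$|\nabla w|^2=\frac1{z^2+M^2}+\frac{\varepsilon^4}{(z^2+M^2)^3},\qquad 1-|w|^2=\frac{\varepsilon^2}{z^2+M^2}.$$
Thus $e\le\pi/(2M)+C\varepsilon^2/M^3$. The region $|\zeta|<t$ has area at most $2Lt+\pi t^2$, so
$$\mathcal E\le\int_\omega e\le\pi L\ell+C .$$

Equation (3) gives $P=\pi-\pi\langle\zeta/M\rangle$ modulo $2\pi$. Because $\Gamma$ bisects the area, $|\langle\zeta/M\rangle|\le C\varepsilon$. Hence $|P|\ge\pi-C\varepsilon$, and
$$v_c\le\frac{L}{Ad}\,(\ell+C).\tag{7}$$

### B. No excitation does better

Now let $w$ be arbitrary. We may assume
$$\mathcal E\le\pi L\ell,\tag{8}$$
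since otherwise $|P|\le\pi$ already gives $E/|P|\ge L\ell/(Ad)$. The idea is that $p/2\pi$ is nearly an integer, and that it can change by one only across a vortex. Every error below is proportional to $\mathcal E$, so that arbitrarily small momenta are covered too.

**1. Single lines.** Differentiating (3) and integrating by parts gives $\nabla p=2\int{\rm Im}(\nabla_y\bar w\,\partial_zw)\,dz$. Therefore $|\nabla p|\le\int|\nabla w|^2dz$, and
$$|\nabla p|\le2e,\qquad \int_\omega\phi^2|\nabla p|\le2\mathcal E.\tag{9}$$

We also have $\varepsilon e\ge\int\big|1-|w|^2\big|\,|\nabla w|\,dz$. If $|w|$ falls to $1-\delta$ somewhere on a line, it follows that
$$\varepsilon e\ge2\int_{1-\delta}^1(1-t^2)\,dt\ge\delta^2.\tag{10}$$
If $|w|\ge\frac12$ on the whole line, its phase $\theta$ changes by $\theta_+-\theta_-+2\pi n$ for some integer $n(y)$. Then
$$|p-2\pi n|=\Big|\int(|w|^2-1)\,\partial_z\theta\,dz\Big|\le2\varepsilon e.\tag{11}$$
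Combining (11) with (10) at $\delta=\frac12$, we find on every line
$${\rm dist}(p,2\pi\mathbb Z)\le4\pi\varepsilon e.\tag{12}$$

**2. Removal of the wall layer.** Place the origin inside $\omega$ and put
$$t_1=1-\ell^{-2},\qquad \omega_1=t_1\omega,\qquad \tau=\ell^{-3},\qquad \sigma=\ell^{-5}.$$
Let $\omega_2$ be the $2\tau$-neighbourhood of $\omega_1$. For large $\ell$ it stays at distance at least $\tau$ from the wall, so (1) gives
$$\int_{\omega_2}e\le(1+\ell^{-1})\,\mathcal E.\tag{13}$$

Concavity of $\ln\phi$ gives $\phi(ty)\ge\phi(0)\phi(y)\ge\phi(y)/2$ for $0\le t\le1$. By (9),
$$\int_\omega\phi^2|p(y)-p(t_1y)|\,dy\le4\int_{t_1}^1dt\int_\omega\phi(ty)^2|(\nabla p)(ty)|\,dy\le\frac{C\mathcal E}{\ell^2}.$$
For every integer $j$ we have $|P|\le\langle|p-2\pi j|\rangle$, and so
$$\nu|P|\le t_1^{-2}\int_{\omega_1}|p-2\pi j|+\frac{C\mathcal E}{\ell^2}.$$

Write ${\rm osc}\,u=\min_\lambda\int_{\omega_1}|u-\lambda|$. Round $p/2\pi$ to the nearest integer at each point, and let $j$ be an integer median of the rounded function on $\omega_1$. By (12) and (13), rounding changes $p$ by at most $C\varepsilon\mathcal E$ in $L^1(\omega_1)$. Therefore
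$$\nu|P|\le t_1^{-2}\,{\rm osc}\,p+\frac{C\mathcal E}{\ell^2}.\tag{14}$$

**3. Truncation and averaging.** By (6), (9) and (13), there is a constant $\lambda_0$ with $\|p-\lambda_0\|_{L^2(\omega_1)}\le C\mathcal E$. Let $q$ be $p-\lambda_0$ clipped to the interval $[-\ell^3,\ell^3]$. Using (8),
$$\int_{\omega_1}|p-\lambda_0-q|\le\ell^{-3}\|p-\lambda_0\|^2_{L^2(\omega_1)}\le\frac{C\mathcal E}{\ell^2}.$$

Let $\bar q(y)$ be the mean of $q$ over the disc of radius $\tau$ centred at $y$. Then $\int_{\omega_1}|q-\bar q|\le\tau\int_{\omega_2}|\nabla q|\le C\tau\mathcal E$. The first inequality in (6) now yields
$${\rm osc}\,p\le\frac{A}{2L}\int_{\omega_1}|\nabla\bar q|+\frac{C\mathcal E}{\ell^2}.\tag{15}$$

**4. The cost of changing $q$ along a chord.** Let $[a,b]$ be a straight segment, parametrized by length, whose extension $I=[a-2\sigma,b+2\sigma]$ lies in $\omega_2$. Put
$$\mathcal E_I=\int_Ie,\qquad \mathcal E_{\rm end}=\int_{I\setminus[a,b]}e,\qquad \Lambda=\ell-12\ln\ell .$$
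We show that
$$|q(b)-q(a)|\le\frac{2\mathcal E_I}{\Lambda}+3\mathcal E_{\rm end}.\tag{16}$$

If $\mathcal E_I\ge\ell^4$, this follows from $|q|\le\ell^3$. Suppose then that $\mathcal E_I<\ell^4$.

By (10), the points of $I$ whose lines contain a value $|w|\le1-1/\ell$ have total length at most $\varepsilon\ell^6<\sigma$. Choose $a''\in[a-2\sigma,a-\sigma]$ and $b''\in[b+\sigma,b+2\sigma]$ outside this set. In the flat strip $S=[a'',b'']\times\mathbb R$, the coarea formula gives
$$\int_{1-2/\ell}^{1-1/\ell}(1-\eta^2)\,{\rm length}\{|w|=\eta\}\,d\eta\le\varepsilon\mathcal E_I .$$
So some regular value $\eta_0$ in this range has a level set of length at most $\varepsilon\ell^6$. This level set consists of finitely many closed curves, since it avoids both the edges of $S$ and large $|z|$. Enclose each curve in a disc and merge discs that meet. This covers $\{|w|\le\eta_0\}$ in $S$ by disjoint closed discs of total radius $R_0\le\varepsilon\ell^6$.

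We use the disc-growth lemma of Jerrard and Sandier [12]:

> Finitely many disjoint closed discs of total radius $R_0$ can be covered by disjoint closed discs of any prescribed total radius $R_1>R_0$, with the following property. If $B$ is a new disc and $u$ is a smooth unit complex field on $B$ outside the old discs, then $\frac12\int|\nabla u|^2\ge\pi|\deg(u,\partial B)|\ln(R_1/R_0)$ over that region.

Take $R_1=\sigma/8$. The new discs project onto a subset of $I$ of length at most $\sigma/4$. By Markov's inequality we can choose $a'\in[a-\sigma,a]$ and $b'\in[b,b+\sigma]$ outside this projection, with
$$e(a'),\ e(b')\le2\mathcal E_{\rm end}/\sigma .$$
The lines through $a'$ and $b'$ miss all the discs. Up to sign, $n(b')-n(a')$ is the sum of the degrees of the discs between these lines. Applying the lemma to $u=w/|w|$ gives, for large $\ell$,
$$\mathcal E_I\ge\pi\,|n(b')-n(a')|\Big(1-\frac2\ell\Big)^2\ln\frac{\sigma}{8\varepsilon\ell^6}\ge\pi\Lambda\,|n(b')-n(a')| .$$
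If there are no discs, the two integers are equal and this is trivial.

Finally, use (9) on $[a',a]$ and $[b,b']$, and (11) at $a'$ and $b'$:
$$|p(b)-p(a)|\le\Big(2+\frac{8\varepsilon}{\sigma}\Big)\mathcal E_{\rm end}+\frac{2\mathcal E_I}{\Lambda}.$$
Clipping does not increase differences, so (16) follows.

**5. Summation over chords.** Fix $y\in\omega_1$. Cut the disc of radius $\tau$ about $y$ into chords parallel to $\nabla\bar q(y)$. Then $\pi\tau^2|\nabla\bar q(y)|$ is the integral of $q(b)-q(a)$ over the perpendicular offset of the chord. Equation (16) gives
$$\pi\tau^2|\nabla\bar q(y)|\le\frac2\Lambda\int_{|y'-y|\le\tau+2\sigma}e(y')\,dy'+3\int_{\tau\le|y'-y|\le\tau+2\sigma}e(y')\,dy' .$$
The right side does not depend on the direction of the chords. We could therefore choose the best direction separately at each $y$, and this is what keeps the coefficient sharp.

Integrate over $\omega_1$, using (13) and $\sigma/\tau=\ell^{-2}$:
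$$\int_{\omega_1}|\nabla\bar q|\le\frac{2\mathcal E}{\Lambda}+\frac{C\mathcal E}{\ell^2}.$$
With (14) and (15), this gives $\nu|P|\le(A\mathcal E/L\Lambda)(1+C/\ell)$. Hence
$$\frac{E}{|P|}\ge\frac{L}{Ad}\,(\ell-12\ln\ell-C).\tag{17}$$

Equations (7) and (17) prove the main result, which we state in ordinary units.

*For every convex shape of cross section, with hard or free walls, there is a constant $C$ such that, for all sufficiently large $d/\xi$,*
$$\ln\frac d\xi-13\ln\ln\frac d\xi\ \le\ \frac{m}{\hbar}\,\frac{|\Omega|}{|\Gamma|}\,v_c\ \le\ \ln\frac d\xi+C.\tag{18}$$
*Here $|\Gamma|$ is the length of the shortest curve that divides $\Omega$ into equal areas.*

For a round capillary $\Gamma$ is a diameter, and
$$v_c\simeq\frac4\pi\,\frac{\hbar}{md}\ln\frac d\xi .$$
For a square of side $d_0$ we obtain $v_c\simeq(\hbar/md_0)\ln(d_0/\xi)$, which is Feynman's expression with coefficient exactly one.

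Among convex domains of given area, the disc alone has the longest shortest bisecting curve [11]. A round capillary therefore has a higher $v_c$ than any other fixed convex shape of equal area, once the area is large enough.

## V. Superfluidity in narrower channels

The law (18) is asymptotic. We now derive a bound with no unspecified constants, returning to the units of Sec. II. With free walls, $\Omega$ may here be any bounded connected Lipschitz domain.

Let $k>0$ satisfy
$$\langle|\nabla\chi|^2\rangle\ge k^2\langle|\chi|^2\rangle\quad\text{whenever }\langle\chi\rangle=0.\tag{19}$$
For free walls, the largest such $k$ is the wavenumber of the lowest transverse phonon. Put $\bar c^2=N/|\Omega|$, which equals one for free walls, and assume $k<\bar c$. The Schwarz inequality gives $\langle\phi^2X^2\rangle\ge\bar c^2\langle X\rangle^2$ for real $X$.

Split $w=f(z)+g(y,z)$ with $f=\langle w\rangle$. Write $r=|f|$ and $s^2=\langle|g|^2\rangle$, and let a prime denote $\partial_z$. Then
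$$E\ge\tfrac12\int\big[|f'|^2+\langle|g'|^2\rangle+k^2s^2+\bar c^2(1-r^2-s^2)^2\big]dz.\tag{20}$$
By rescaling $z$, and measuring $E$ and $k$ in units of $\bar c$, we may set $\bar c=1$.

Introduce elliptic coordinates in the $(r,s)$ plane,
$$\alpha,\beta=\tfrac12\Big[\sqrt{(r+k)^2+s^2}\pm\sqrt{(r-k)^2+s^2}\Big].$$
They satisfy $0\le\beta\le k\le\alpha$ and
$$\alpha\beta=kr,\qquad \alpha^2+\beta^2=r^2+s^2+k^2,\qquad |\nabla_{r,s}\beta|^2=\frac{k^2-\beta^2}{\alpha^2-\beta^2}.\tag{21}$$
At both ends of the channel $\beta=k$. Let $u=\min_z\beta$.

Suppose first that $u>0$. Then $f=re^{i\vartheta}$ has no zeros, and modulo $2\pi$
$$P=\int\big[(r^2-1)\vartheta'+J\big]dz,\qquad J=\langle{\rm Im}\,\bar gg'\rangle .$$
We have $|f'|^2=r'^2+r^2\vartheta'^2$. Where $s>0$, we also have $\langle|g'|^2\rangle\ge s'^2+J^2/s^2$. Completing the squares in $\vartheta'$ and $J$ gives
$$E-u|P|\ge\tfrac12\int(r'^2+s'^2+W)\,dz,\tag{22}$$
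$$W=(1-r^2-s^2)^2+(k^2-u^2)s^2-\frac{u^2(1-r^2)^2}{r^2}.$$
If $u=0$, Eq. (22) follows directly from (20), with the terms in $u$ omitted.

Substituting the first two relations in (21) separates the variables:
$$W=\frac{F(\alpha^2)-F(\beta^2)}{\alpha^2-\beta^2},\qquad F(t)=\frac{(t-1)^2(t-k^2)(t-u^2)}{t}.$$
Since $\alpha\ge k\ge u$, we have $F(\alpha^2)\ge0$. The third relation in (21) then gives
$$W\ge|\nabla_{r,s}\beta|^2\,\frac{(1-\beta^2)^2(\beta^2-u^2)}{\beta^2}.$$
Consequently
$$\tfrac12(r'^2+s'^2+W)\ge|\beta'|\,\frac{(1-\beta^2)\sqrt{\beta^2-u^2}}{\beta}.$$
The focus $(r,s)=(k,0)$ causes no difficulty. There $W\ge0$, and $\beta'=0$ almost everywhere because $\beta$ is Lipschitz in $(r,s)$ and is at its maximum.

Along the channel, $\beta$ falls from $k$ to $u$ and returns. Hence
$$E\ge u|P|+T(u),\qquad T(u)=2\int_u^k\frac{(1-\beta^2)\sqrt{\beta^2-u^2}}{\beta}\,d\beta\ \ge0 .$$
Moreover,
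$$-\frac{dT}{du}\le2u\int_u^\infty\frac{d\beta}{\beta\sqrt{\beta^2-u^2}}=\pi .$$
Since $|P|\le\pi$, we conclude that
$$E\ge\frac{|P|}{\pi}\big[\pi u+T(u)\big]\ge\frac{|P|}{\pi}\,T(0)=\frac{|P|}{\pi}\Big(2k-\frac23k^3\Big).$$

To see that this is optimal, take free walls and a real $\chi(y)$ with $\langle\chi\rangle=0$ and $\langle\chi^2\rangle=1$. The state
$$w=\tanh kz+i\sqrt{1-k^2}\,\chi\,{\rm sech}\,kz$$
has $P=\pi$ and
$$E=2k-\frac23k^3+\frac{1-k^2}{k}\big(\langle|\nabla\chi|^2\rangle-k^2\big)+\frac{2(1-k^2)^2}{3k}\big(\langle\chi^4\rangle-1\big).\tag{23}$$

Let the cross section consist of two unit squares joined by a straight neck of unit length and width $\delta\to0$. Its lowest nonzero Neumann eigenvalue is $O(\delta)$, as a test function linear along the neck shows. By Poincaré's inequality, the normalized mode tends in $L^2$ to a constant on each square. Its weight in the neck tends to zero, by the same inequality on lines running along the neck into a square. Zero mean and unit norm force the two constants to be $+1$ and $-1$.

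Clip this mode at $\pm2$, subtract its mean and normalize it. The result has $\langle\chi^4\rangle\to1$, and its Rayleigh quotient is at most $1+o(1)$ times the eigenvalue. Now dilate the section so that the eigenvalue equals $k^2$. The last two terms of (23) tend to zero. In ordinary units we have proved the following.

*If (19) holds with $\hbar k<m\bar c$, where $\bar c$ is the sound velocity at the mean density of the channel, then*
$$v_c\ge\frac2\pi\,\frac{\hbar k}{m}\Big[1-\frac13\Big(\frac{\hbar k}{m\bar c}\Big)^2\Big].\tag{24}$$
*For free walls and each $k<1/\xi$, the right side is exactly the infimum of $v_c$ over all cross sections with lowest transverse wavenumber $k$.*

On a convex domain of diameter $d$, Eq. (19) holds with $k=\pi/d$ for every log-concave weight [13]. By (1), this covers both kinds of wall. Every convex channel with $d>\pi\hbar/m\bar c$ therefore has
$$v_c\ge\frac{2\hbar}{md}\Big[1-\frac13\Big(\frac{\pi\hbar}{m\bar cd}\Big)^2\Big].\tag{25}$$

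## VI. Auxiliary comments

1). Reference [4] is right that transverse quantization protects the flow on the scale $1/d$. Equation (24) proves this against all excitations, including vortices. That scale is not the actual threshold of a wide convex channel, however: by (18), $v_cd$ grows without bound.

For He II, $\hbar/m=1.59\times10^{-8}\ {\rm m^2/s}$ and $c=239$ m/s give $\xi=0.66$ Å. In a round capillary with $d=10^{-4}$ m, the leading term of (18) is 2.9 mm/s, and (25) guarantees 0.31 mm/s. The formula of Ref. [4] gives 6.4 mm/s. The remainder in (18) is not controlled at this width, so this compares orders of magnitude only.

2). The vortex estimates of Feynman [3] and Fetter [14] evaluate chosen configurations. The closest rigorous works treat vortex rings in free space [15], the loss of minimality of planar solitons as a periodic channel widens [8], and solitons and solitonic vortices in strips and cylinders [16]. To our knowledge, none obtains (18) or (24).

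The logarithmic line tension of a vortex is well established [17], and a related ratio problem for vortex lines governs the first critical field of a superconductor [18]. The additional difficulty in (17) is uniformity in an infinite channel and as $P\to0$.

3). Several tools are borrowed. The line momentum, the bound (9) and the splitting $w=f+g$ appear in Ref. [8]. Comparing the momentum with the minimum modulus comes from the one-dimensional theory [19]. Functionals of the form (20) describe dark–bright solitons [20], and the separation in elliptic coordinates is the classical one for the Garnier system.

4). The coefficient in (18) does not depend on the equation of state. For free walls, replace $G=\frac12\int[|\nabla|w||^2+(1-|w|^2)^2]$ by any functional of the density lying between two fixed positive multiples of $G$. This changes the energy in Sec. IV A by $O(1)$. In Sec. IV B it changes only the constants in error terms, because the disc-growth lemma uses just the kinetic energy of the phase. Thus (18) still holds.

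5). These are theorems about an order-parameter theory at zero temperature, which is only a model of He II. The quantity $v_c$ is an energy threshold. Above it the flow may remain metastable, and we have not calculated a decay rate. Thermal activation, vortices already pinned in the channel, and defects too strong for (5) are not covered by Sec. III B.
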